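\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\IF}{\mathcal I}
\newcommand{\PP}{\mathbf P}
\newcommand{\VV}{\mathbf V}
\newcommand{\UU}{\mathbf U}
\newcommand{\fS}{\mathbf S}
\newcommand{\I}{\mathbf I}
\newcommand{\T}{\mathrm T}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ho}{\mathring h}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
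\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Curvature thresholds for singularities]{On the sharp curvature
thresholds for singularities of stable harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much curvature pinching excludes singularities of stable
stationary harmonic maps into a closed manifold of large dimension. If the
curvature operator has spectrum in $(\delta,1]$, then the singular set has
codimension at least $4,5,6,7$ for
$\delta=\frac18,\frac13,\frac9{16},\frac45$, respectively. All four constants
are optimal, and the lower bound is needed only for an intermediate Ricci
curvature. In every target dimension $n\geq3$ we obtain codimension four under
pointwise $\frac12$-pinching of the sectional curvature. For three-manifolds,
$\Ric\geq\frac14\Scal>0$ is enough. In particular, minimizers from
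three-dimensional domains into these targets have no point defects. No
symmetry of the target is used: the variations come from frames on the domain
whose bounds do not depend on the rank of the bundle.
\end{abstract}

\maketitle

\section{Setting and statement}

\subsection{Introduction}

At large scales, an ordered medium such as a nematic liquid crystal is
modelled by a map into its vacuum manifold. Let $(\cN^n,g)$ be a closed
connected Riemannian manifold and let $\M$ be a Riemannian manifold without
boundary, for instance an open subset of $\R^3$. Equilibria are the weakly
harmonic maps $u\in H^1_{\mathrm{loc}}(\M;\cN)$, that is, the critical points of
\[
 E(u):=\frac12\int_\M|\ud u|^2 .
\]
Such a map is stationary if it is also critical under variations of the
domain, and stable if its second variation is nonnegative. Local minimizers
have both properties.

The singular set of a minimizer has codimension at least three \cite{SU82}.
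If $\pi_2(\cN)\neq0$, suitable boundary values force point defects in
dimension three. If $\pi_2(\cN)=0$, their occurrence depends on the metric.
Schoen--Uhlenbeck \cite{SU84} excluded them for round spheres of dimension at
least three. Lin--Wang \cite{LW06} and Li \cite{Li26} went on to find the
optimal codimension for stable stationary maps into these spheres. Other
symmetric spaces were studied by Okayasu \cite{Oka94}, and compact Lie groups
with bi-invariant metrics by Krantz \cite{Kra26}. Fu--Wang--Wang--Zhang
\cite{FWWZ26} excluded point defects for a biaxial Landau--de Gennes vacuum
covered by a Berger sphere.

These proofs draw their variations from the symmetries of the target. Without
symmetry, Hsu \cite{Hsu05} obtained codimension three for stable stationary
maps when $\cN$ has no nonconstant stable harmonic two-sphere.
Karpukhin--Stern \cite{KS24} constructed harmonic maps into such targets and
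asked under what conditions their regularity can be improved. We give
conditions that involve only the curvature of $\cN$.

For $d\geq3$, call $\cN$ \emph{$d$-regular} if every stable stationary
harmonic map from any $\M$ into $\cN$ is smooth outside a closed set of
Hausdorff dimension at most $\dim\M-d-1$, and is smooth everywhere when
$\dim\M\leq d$. Thus a $3$-regular target admits no point defects.

Let $K$ be the sectional curvature and $\Rm$ the curvature operator of $\cN$,
normalized to be the identity on the unit sphere. Its operator norm is
$\|\Rm\|$. For $1\leq m\leq n-1$, put
\[
 \kappa_m:=\min\Big\{\frac1m\sum_{\alpha=1}^mK(v\wedge w_\alpha):
 y\in\cN,\ v,w_1,\ldots,w_m\in T_y\cN\text{ orthonormal}\Big\}.
\]
These numbers are nondecreasing in $m$, from $\kappa_1=\min K$ to
$\kappa_{n-1}=\min\Ric/(n-1)$. Finally, set
\[
 \delta_d:=\frac{(d-2)^2}{4(d-1)},\qquad
 (\delta_3,\delta_4,\delta_5,\delta_6)
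 =\Big(\frac18,\frac13,\frac9{16},\frac45\Big).
\]

\begin{thm}[Sharp thresholds]\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for
$d\in\{3,4,5,6\}$.
\begin{enumerate}
\item If $n\geq n_0$, $\|\Rm\|\leq1$ and $\kappa_{n-d+1}>\delta_d$, then $\cN$
is $d$-regular. In particular, this is the case if $n\geq n_0$ and
$\delta_d<\Rm\leq1$.
\item For every $n\geq d$ and $0<\delta<\delta_d$, there are a metric on
$\Sp^n$ with $\delta<\Rm\leq1$ and a stable stationary harmonic map
$\R^d\to\Sp^n$ that is singular at the origin.
\end{enumerate}
\end{thm}

The list cannot be continued, because the round sphere is not $7$-regular
\cite{SU84}. Part (1) does not require positive sectional curvature. For
example, when $\|\Rm\|\leq1$, its lower bound follows from
$\Ric>(n-d+1)\delta_d+d-2$. For point defects we also have explicit pointwise
conditions in every dimension.

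\begin{thm}[Absence of point defects]\label{thm:point}
Let $n\geq3$. Each of the following implies that $\cN$ is $3$-regular.
\begin{enumerate}
\item[(a)] At every point, $K_{\min}\geq\frac12K_{\max}>0$.
\item[(b)] $n=3$ and, at every point, $\Ric\geq\frac14\Scal>0$.
\item[(c)] At every point, $\Ric>\big(\frac n8+\sqrt{\frac n2}\,\big)\|\Rm\|$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:existence}
Let $\cN$ satisfy the hypotheses of Theorem~\ref{thm:main}(1), or those of
Theorem~\ref{thm:point} with $d=3$. Then every closed Riemannian manifold $\M$
with $3\leq\dim\M\leq d$ admits a nonconstant smooth harmonic map into $\cN$.
\end{cor}

\begin{rem}\label{rem:earlier}
The closest earlier work averages the second variation over vector fields
defined on the target. Howard \cite{How85} and Okayasu \cite{Oka88} used this
to prove instability for simply connected targets with global pinching near
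$1$. Xin--Yang \cite{XY95} extended the regularity argument of \cite{SU84} to
certain positively curved targets. The numbers $\delta_d$ are the stability
thresholds of equator maps, as found for ellipsoids by Baldes \cite{Bal84}.
Theorem~\ref{thm:main} says that, in large dimension, no other cone in any
target becomes stable earlier.
\end{rem}

\begin{rem}\label{rem:scope}
The constant $n_0$ comes from a compactness argument and is not computed. We do
not know whether Theorem~\ref{thm:main}(1) holds for all $n\geq d$. The
examples in part (2) are not claimed to be minimizing.

We do not claim that the constants in (a) and (b) are optimal. Complex
projective spaces are $\frac14$-pinched and have $\pi_2\ne0$. Hence $\frac12$
cannot be replaced by $\frac14$ in (a), and $\|\Rm\|\leq1$ cannot be replaced by
$|K|\leq1$ in Theorem~\ref{thm:main}. The examples in part (2) show that the
constant in (b) cannot be below $\frac1{10}$ and that the leading term
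$\frac n8$ in (c) is optimal. The Berger metric of \cite{FWWZ26} has negative
Ricci directions, so that theorem is not a special case of ours.
\end{rem}

\subsection{Proof strategy}

A failure of $d$-regularity produces a harmonic map $\phi:\Sp^q\to\cN$, with
$2\leq q\leq d-1$, whose cone is stable. We test stability with the members of
an orthonormal frame of $\phi^*T\cN$, multiplied by a scalar weight. After
summation the curvature term is a Ricci curvature, of size $n$. The cost is
the Frobenius norm of the connection form, which we bound by the curvature of
the bundle with constants independent of $n$.

For $q=2$, transport along a gradient flow gives this bound pointwise with
constant one. Together with Gauss--Bonnet, it yields Theorem~\ref{thm:point}.

To reach the exact thresholds, every error has to vanish when $\phi$ is a
totally geodesic unit sphere. We first bound $|\ud\phi|$ independently of
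$\cN$. We then construct $n-q$ fields that are almost parallel, almost
orthonormal and almost normal to $\phi$. Their total error is controlled by a
deficit $\cD$ taken from the Bochner formula. Stability gives
$\cD\leq Cn^{-1/2}\cD$, so the deficit vanishes for large $n$.

\subsection{Organization of this paper}

Section~\ref{sec:frames} contains the frame constructions, and
Section~\ref{sec:cones} recalls the reduction to links of cones.
Section~\ref{sec:two} treats two-dimensional links in all target dimensions.
Section~\ref{sec:rigidity} proves the rigidity of links in large target
dimension. The theorems and the examples are completed in
Section~\ref{sec:end}.

\subsection{Notation and conventions}

\begin{itemize}
\item We use $\langle\Rm(X\wedge Y),Z\wedge W\rangle=g(R(X,Y)W,Z)$, where
$X\wedge Y$ has unit length for orthonormal $X,Y$. Single bars denote
Frobenius norms, so $|R(X,Y)|=\sqrt2\,|\Rm(X\wedge Y)|$.
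\item A Euclidean bundle $E$ is a real vector bundle with a metric and a metric
connection. Its curvature $F$ has norm $|F|^2=\sum_{i<j}|F(e_i,e_j)|^2$, where
$(e_i)$ is orthonormal on the base. If $E$ has rank $l$, a frame is a smooth
field of linear isometries $\PP(x):\R^l\to E_x$.
\item The metric of the unit sphere $\Sp^q\subset\R^{q+1}$ is $g_{\mathrm r}$.
Integrals use the measure of the source unless another is shown. A bar denotes
the mean value, and $\Delta=\dv\nabla$.
\item For a map $\phi$ on a $q$-dimensional source, put
\[
 \phi_i:=\ud\phi(e_i),\quad h:=\phi^*g,\quad \rho:=\tr h=|\ud\phi|^2,\quad
 \cR V:=\sum_iR(V,\phi_i)\phi_i .
\]
The trace-free part of $h$ is $\ho$. If $\phi$ is harmonic, then
$\dv h=\frac12\ud\rho$.
\end{itemize}

\section{Frames with bounds independent of the rank}\label{sec:frames}

Both constructions rest on the variation formula for parallel transport. Let
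$c(x,t)$, $0\leq t\leq T$, be a smooth family of curves with $c(x,0)=x$. Suppose
that their endpoints coincide, or lie in a domain carrying a parallel frame.
Transporting a frame at the common endpoint, or that parallel frame, back to
$x$ gives a frame $\PP$ with
\begin{equation}\label{eq:transport}
 |\nabla_v\PP|\leq\int_0^T|F(\partial_tc,\partial_vc)|\,\ud t .
\end{equation}
Indeed, along the family $\nabla_t\nabla_v\PP=F(\partial_tc,\partial_vc)\PP$,
and $\nabla_v\PP=0$ at $t=T$. In particular, on a ball in $\R^q$, a frame
$\PP_y$ that is parallel along the segments from $y$ satisfies
\begin{equation}\label{eq:radial}
 |\nabla\PP_y|(x)\leq C(q)|x-y|\int_0^1|F|(y+t(x-y))\,\ud t .
\end{equation}

\subsection{An integral bound on spheres}

On a whole sphere we give up exact orthonormality and estimate the loss.

\begin{lem}\label{lem:sphere-frame}
Let $E\to\Sp^q$, $q\geq2$, be a Euclidean bundle of rank $l$. There is a smooth
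field of linear maps $\VV(x):\R^l\to E_x$ with $\VV^\T\VV\leq\I$ and
\[
 \int_{\Sp^q}\big(|\nabla\VV|^2+l-|\VV|^2\big)\leq C(q)\int_{\Sp^q}|F|^2 .
\]
\end{lem}

\begin{proof}
We glue radial frames on two caps. Cover $\Sp^q$ by caps $D_\pm$ meeting in an
equatorial band $A$, and identify each cap with a ball by stereographic
projection. Square \eqref{eq:radial} and integrate in $x$ and $y$. As in the
segment inequality \cite{CC96}, integrate first in $x$ when $t\geq\frac12$ and
first in $y$ otherwise. A suitable choice of $y$ then gives frames $\PP_\pm$
with $\int_{D_\pm}|\nabla\PP_\pm|^2\leq C\int|F|^2$.

The orthogonal matrix $\mathbf G:=\PP_-^\T\PP_+$ satisfies
$|\ud\mathbf G|\leq|\nabla\PP_+|+|\nabla\PP_-|$. Since $A$ is connected, the
Poincar\'e inequality, summed over the entries, gives a point $y\in A$ with
$\int_A|\mathbf G-\mathbf G(y)|^2\leq C\int|F|^2$. After replacing $\PP_-$ by
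$\PP_-\mathbf G(y)$, we have $\int_A|\PP_+-\PP_-|^2\leq C\int|F|^2$. Take
$\VV:=\zeta\PP_++(1-\zeta)\PP_-$ for a fixed partition of unity. Then
$\VV^\T\VV\leq\I$ and $l-|\VV|^2=\zeta(1-\zeta)|\PP_+-\PP_-|^2$, and the
estimate follows.
\end{proof}

\subsection{A pointwise bound on discs}

In dimension two, any potential of the curvature dominates the connection
form in a suitable frame. No smallness is needed.

\begin{lem}\label{lem:disc-frame}
Let $E$ be a Euclidean bundle over a closed geodesic disc $D\subset\Sp^2$.
Suppose that $\xi\in C^\infty(D)$ satisfies $-\Delta\xi\geq|F|$ and that
$\nabla\xi$ points strictly inward on $\partial D$. For every $\eps>0$ there is
a frame $\PP$ on $D$ with $|\nabla\PP|\leq|\nabla\xi|+\eps$.
\end{lem}

\begin{proof}
We transport along the flow of $\nabla\xi$, after making the connection flat
near the attractor.

\smallskip\noindent\emph{Step 1: the attractor.}
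Add to $\xi$ a small multiple of a function with Laplacian $-1$, and perturb
once more. We may thus assume that $\xi$ is a Morse function and that
$-\Delta\xi>|F|$. The flow $\Phi_t$ of $\nabla\xi$ embeds $D$ into itself for
$t\geq0$. Put $\Gamma:=\bigcap_{t\geq0}\Phi_t(D)$. The orbit of a point of
$\Gamma$ stays in $D$ for all times, so it tends to critical points at both
ends. Since $\Delta\xi<0$, every unstable manifold has dimension at most one.
Hence $\Gamma$ consists of the finitely many critical points and finitely many
orbits joining them.

\smallskip\noindent\emph{Step 2: flattening near $\Gamma$.}
For small $\eta>0$, choose a smooth $\zeta:[0,\infty)\to[0,1]$ that vanishes
near $0$, equals $1$ on $[\eta,\infty)$, and satisfies $|r\zeta'(r)|\leq\eta$.
Near a critical point, use polar coordinates and a radially parallel frame. The
connection form is $a\,\ud\vartheta$ with $|a|\leq Cr^2$. Replace it by
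$\zeta(r)a\,\ud\vartheta$. The new curvature is
$\zeta F+\zeta'a\,\ud r\wedge\ud\vartheta$, of norm at most $|F|+C\eta$. The
resulting connection is flat on an open neighborhood $O$ of the critical set.
We fix this connection.

In each connecting orbit, choose a compact arc whose interior contains all
points of the orbit outside $O$. Use Fermi coordinates $(t,y)$ about the arc,
and a frame parallel along the arc and along its normal geodesics. The
connection form is $a\,\ud t$, where $|a|\leq C|y|$ and $a=0$ near the
endpoints. Replace it by $\zeta(|y|)a\,\ud t$, with a new and much smaller
$\eta$. These changes have disjoint supports, and each support meets $\Gamma$
only in its own arc. Again the norm of the curvature increases by at most
$C\eta$.

We obtain a metric connection $\nabla'$, as close to $\nabla$ in $C^0$ as we
wish, that is flat near $\Gamma$ and has $|F'|\leq-\Delta\xi$.

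\smallskip\noindent\emph{Step 3: transport.}
For large $T$, the disc $\Phi_T(D)$ lies in the flat region and so carries a
$\nabla'$-parallel frame. Apply \eqref{eq:transport} with $c(x,t)=\Phi_t(x)$.
The Jacobian $j(t)$ of $\Phi_t$ at $x$ satisfies
$j'=(\Delta\xi)(\Phi_tx)\,j$, and $\partial_tc=\ud\Phi_t(\nabla\xi(x))$. Since
the base has dimension two,
\[
 |\nabla'_v\PP|\leq|\nabla\xi\wedge v|\int_0^T|F'|(\Phi_tx)\,j(t)\,\ud t
 \leq|\nabla\xi\wedge v|\,(1-j(T)).
\]
Summing the squares over an orthonormal basis gives
$|\nabla'\PP|\leq|\nabla\xi|$, which proves the lemma.
\end{proof}

\section{Stable cones and their links}\label{sec:cones}

The index form of a smooth harmonic map $\phi$ is
$\IF_\phi(V)=\int\big(|\nabla V|^2-\langle\cR V,V\rangle\big)$. If $\PP$ is a
frame of $\phi^*T\cN$ with members $P_1,\ldots,P_n$, defined on the support of
a function $\chi$, then
\begin{equation}\label{eq:trace}
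 \sum_{a=1}^n\IF_\phi(\chi P_a)
 =\int\Big(n|\nabla\chi|^2+\chi^2\big(|\nabla\PP|^2-\tr\cR\big)\Big).
\end{equation}

\begin{defn}
A smooth harmonic map $\phi:\Sp^q\to\cN$ is \emph{cone-stable} if
\begin{equation}\label{eq:stable}
 \IF_\phi(V)+\frac{(q-1)^2}4\int_{\Sp^q}|V|^2\geq0
\end{equation}
for every smooth section $V$ of $\phi^*T\cN$, and hence for every $H^1$ section.
\end{defn}

The following known reduction is the only regularity theory that we use.

\begin{prop}[Schoen--Uhlenbeck, Hsu]\label{prop:reduction}
If every cone-stable map $\Sp^q\to\cN$ with $2\leq q\leq d-1$ is constant, then
$\cN$ is $d$-regular.
\end{prop}

\begin{proof}
A stable harmonic two-sphere is cone-stable, and hence constant. Under this
condition, stable stationary harmonic maps with locally bounded energy are
compact in the strong $H^1_{\mathrm{loc}}$ topology \cite{Hsu05}. Dimension
reduction therefore applies as in \cite[Theorem~IV]{SU82}; see also
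\cite[Section~1]{Li26}. If $\cN$ is not $d$-regular, it gives a nonconstant
stable map $\phi(x/|x|)$ on $\R^{q+1}$, with $2\leq q\leq d-1$ and $\phi$ smooth
and harmonic. Testing with $\eta(|x|)V(x/|x|)$, where
$\eta\in C_c^\infty(0,\infty)$, gives
\[
 \IF_\phi(V)\int_0^\infty\eta^2r^{q-2}\,\ud r
 +\int_{\Sp^q}|V|^2\int_0^\infty|\eta'|^2r^q\,\ud r\geq0 .
\]
The infimum of the Hardy quotient is $(q-1)^2/4$, so $\phi$ is cone-stable.
This contradicts the hypothesis.
\end{proof}

\section{Instability of harmonic two-spheres under pointwise pinching}
\label{sec:two}

This section proves the following statement, for every $n\geq3$.

\begin{prop}\label{prop:two}
Under any of the hypotheses of Theorem~\ref{thm:point}, every cone-stable map
$\phi:\Sp^2\to\cN$ is constant.
\end{prop}

\subsection{The total Ricci curvature of a link}

Lemma~\ref{lem:disc-frame} turns cone stability into an upper bound for the
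integral of $\tr\cR$.

\begin{lem}\label{lem:mass}
Let $\phi:\Sp^2\to\cN$ be cone-stable, and let $F$ be the curvature of
$\phi^*T\cN$. If $\sqrt n\,|F|\leq\theta\tr\cR$ for a constant
$\theta\in(0,1)$, then
\[
 (1-\theta)\int_{\Sp^2}\tr\cR\leq\pi n .
\]
\end{lem}

\begin{proof}
We use a potential with one pole and then average over the position of the
pole. Put $f:=\tr\cR\geq0$. We may assume that $\bar f>0$. Solve
$-\Delta w=f-\bar f$ and, for $p\in\Sp^2$, set
\[
 \xi_p(x):=\frac\theta{\sqrt n}\big(w(x)+\bar f\log(1-x\cdot p)\big),\qquad
 \chi_p:=e^{\xi_p/\sqrt n}.
\]
Away from $p$ we have $-\Delta\xi_p=\theta f/\sqrt n\geq|F|$. Thus
Lemma~\ref{lem:disc-frame} applies outside any small disc about $p$. The
function $\chi_p$ vanishes at $p$ like a positive power of the distance, so
$\chi_p^2|\nabla\xi_p|^2$ is integrable. Insert $\chi=(\chi_p-t)_+$ in
\eqref{eq:trace} and \eqref{eq:stable}. Letting $\eps\to0$ and then $t\to0$, we
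obtain
\[
 \int f\chi_p^2\leq2\int\chi_p^2|\nabla\xi_p|^2+\frac n4\int\chi_p^2 .
\]
Integration by parts leaves no boundary term at $p$, and gives
\[
 2\int\chi_p^2|\nabla\xi_p|^2
 =\sqrt n\int\langle\nabla\chi_p^2,\nabla\xi_p\rangle=\theta\int f\chi_p^2 .
\]
With $\lambda:=2\theta/n$, we have
$\chi_p^2=e^{\lambda w}(1-x\cdot p)^{\lambda\bar f}$. The integral of the last
factor over $p$ does not depend on $x$. Hence
\[
 (1-\theta)\int fe^{\lambda w}\leq\frac n4\int e^{\lambda w}.
\]
Finally, $\int(f-\bar f)e^{\lambda w}=\lambda\int e^{\lambda w}|\nabla w|^2\geq0$.
Therefore $(1-\theta)\bar f\leq n/4$.
\end{proof}

\subsection{Comparison with Gauss--Bonnet}

A nonconstant harmonic two-sphere is a branched conformal minimal immersion
\cite[Corollary~1.7]{SaU81}. Its tangent planes $\sigma$ extend smoothly across
the finitely many branch points; see \cite{GOR73} or
\cite[Section~4.1]{FWWZ26}. For a plane $\sigma$ with orthonormal basis $X,Y$,
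write
\[
 \Ric(\sigma):=\Ric(X,X)+\Ric(Y,Y),\qquad\Lambda(\sigma):=|R(X,Y)| .
\]
Conformality gives $\tr\cR=\frac\rho2\Ric(\sigma)$ and
$|F|=\frac\rho2\Lambda(\sigma)$, and the induced area measure $\ud A_h$ has
density $\frac\rho2$. Lemma~\ref{lem:mass} thus says that, for cone-stable
$\phi$,
\begin{equation}\label{eq:upper}
 \sqrt n\,\Lambda(\sigma)\leq\theta\Ric(\sigma)\ \text{ for all }\sigma
 \quad\Longrightarrow\quad
 \int\Ric(\sigma)\,\ud A_h\leq\frac{\pi n}{1-\theta}.
\end{equation}
Let $B$ be the second fundamental form and $b\geq0$ the total branch order. The
Gauss equation and Gauss--Bonnet give
\begin{equation}\label{eq:GB}
 \int K(\sigma)\,\ud A_h=4\pi+2\pi b+\frac12\int|B|^2\,\ud A_h .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
We suppose that $\phi$ is nonconstant and contradict \eqref{eq:upper} in each
case.

\smallskip\noindent\emph{Condition (c).}
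Put $L:=\frac n4+\sqrt{2n}$, so that $\Ric(\sigma)>L\|\Rm\|$. Since
$\Lambda\leq\sqrt2\|\Rm\|$, we may take $\theta=\sqrt{2n}/L$. Then
\eqref{eq:upper} gives $\int\Ric(\sigma)\,\ud A_h\leq4\pi L$. This is impossible
by \eqref{eq:GB}, because $\Ric(\sigma)>LK(\sigma)$.

\smallskip\noindent\emph{Condition (b).}
At a given point, normalize $\Scal=2$, and let $\nu$ be a unit normal to
$\sigma$. Then $K:=K(\sigma)=1-\Ric(\nu,\nu)$ and $\Ric(\sigma)=1+K$. The
eigenvalues of $\Rm$ are at most $\frac12$ and have sum $1$, so they lie in
$[0,\frac12]$. Hence $\Lambda^2\leq K\leq\frac12$. This gives the
scale-invariant inequalities
\[
 3\Lambda(\sigma)^2\leq\tfrac23\Ric(\sigma)^2,\qquad
 2K(\sigma)-\Ric(\nu,\nu)\leq\tfrac13\Ric(\sigma).
\]
By the first one and \eqref{eq:upper},
$\int\Ric(\sigma)\,\ud A_h\leq3(3+\sqrt6)\pi<17\pi$.

The normal line bundle over $\Sp^2$ has a smooth unit section $\nu$. Using it
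in \eqref{eq:stable}, and then applying \eqref{eq:GB}, we find
\[
 0\leq\int\big(|B|^2-\Ric(\nu,\nu)\big)\ud A_h+\pi
 \leq\int\big(2K(\sigma)-\Ric(\nu,\nu)\big)\ud A_h-7\pi .
\]
Thus $\int\Ric(\sigma)\,\ud A_h\geq21\pi$, a contradiction.

\smallskip\noindent\emph{Condition (a).}
If $n=3$, then $\Ric(\nu,\nu)\geq K(\nu^\perp)$ for every unit $\nu$, which is
condition (b). Let $n\geq4$, and normalize $K_{\max}=1$ at a given point. Let
$X,Y$ be an orthonormal basis of $\sigma$, and write $K=K(\sigma)$. The operator
$R(\cdot,Y)Y$ has spectrum in $[\frac12,1]$ on $Y^\perp$, so
$|R(X,Y)Y|^2\leq\frac32K-\frac12$. The same bound holds for $|R(X,Y)X|^2$.

Let $R'$ be $R$ minus the tensor of constant curvature $\frac34$. The operator
$J_U:=R'(\cdot,U)U$ has operator norm at most $\frac14|U|^2$. For a unit vector
$Z\perp\sigma$, the Bianchi identity gives
\[
 6R(X,Y)Z=6R'(X,Y)Z=(J_{Y+Z}-J_{Y-Z})X-(J_{X+Z}-J_{X-Z})Y .
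\]
This yields Berger's bound $|R(X,Y)Z|\leq\frac13$. Altogether,
\[
 \Lambda(\sigma)^2\leq3K-1+\frac{n-2}9,\qquad
 \Ric(\sigma)\geq2K+n-2\geq nK .
\]
The quotient $(3K-1+\frac{n-2}9)/(2K+n-2)^2$ increases on $[\frac12,1]$, since
its derivative has the sign of $4-6K+\frac{23}9(n-2)$. Therefore
\[
 \frac{n\Lambda(\sigma)^2}{\Ric(\sigma)^2}\leq\frac{n+16}{9n}\leq\frac59 .
\]
We may take $\theta=\sqrt5/3<\frac34$. Now \eqref{eq:GB} and \eqref{eq:upper}
give $4\pi n\leq\int\Ric(\sigma)\,\ud A_h<4\pi n$.
\end{proof}

\section{Rigidity of links in targets of large dimension}\label{sec:rigidity}

Throughout this section, $2\leq q\leq5$, $n>q$, and
\begin{equation}\label{eq:hyp}
 \delta:=\delta_{q+1}=\frac{(q-1)^2}{4q},\qquad m:=n-q,\qquad
 \|\Rm\|\leq1,\qquad\kappa_m\geq\delta .
\end{equation}
The shift in \eqref{eq:stable} equals $q\delta$. The letter $C$ denotes
absolute constants, which do not depend on $n$, $\cN$ or $\phi$.

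\begin{prop}[Rigidity]\label{prop:rigidity}
There is an absolute constant $n_0$ with the following property. Assume
\eqref{eq:hyp} and $n\geq n_0$, and let $\phi:\Sp^q\to\cN$ be nonconstant and
cone-stable. Then $\phi$ is a totally geodesic isometric immersion, and
$\kappa_m=\delta$.
\end{prop}

\subsection{The Bochner formula with its remainder}

Define
\[
 \gamma:=\sum_{i,j}\big\langle(\I-\Rm)(\phi_i\wedge\phi_j),
 \phi_i\wedge\phi_j\big\rangle\geq0 .
\]
We have $\sum_{i,j}|\phi_i\wedge\phi_j|^2=\frac{q-1}q\rho^2-|\ho|^2$. For a
harmonic map on the round sphere of radius $r$, the Bochner formula therefore
reads
\begin{equation}\label{eq:bochner}
 \frac12\Delta\rho=|\nabla\ud\phi|^2+|\ho|^2+\gamma
 -\frac{q-1}q\,\rho\,(\rho-qr^{-2}).
\end{equation}
As in \cite{SU84,LW06}, we apply it to powers of $\rho$. We need to keep the
term $|\ho|^2$.

\begin{lem}\label{lem:power}
Put $c:=\frac{q-1}4$. Let $s>0$ lie in the closed interval with endpoints
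$\frac12$ and $\frac{q-2}2$. Then $\psi:=\rho^{s/2}$ belongs to $H^1$ and, in
the sense of distributions,
\begin{equation}\label{eq:power}
 \beta_s|\nabla\psi|^2+c\rho^{s-1}|\ho|^2
 \leq\delta(\rho-qr^{-2})\psi^2+\frac c{2s}\Delta\psi^2 ,
\end{equation}
where
\[
 \beta_s:=1+\frac{(2s-1)(q-2-2s)}{4s^2}\geq1 .
\]
The expression $\rho^{s-1}|\ho|^2$ is taken to be zero where $\rho=0$.
\end{lem}

\begin{proof}
We regularize and use the refined Kato inequality. Each component of
$\nabla\ud\phi$ is a symmetric trace-free matrix $\mathbf A$, and such a matrix
satisfies $|\mathbf Av|^2\leq\frac{q-1}q|\mathbf A|^2|v|^2$. Hence
$f:=\sqrt{\rho+\eps}$ satisfies
$|\nabla\ud\phi|^2\geq\frac q{q-1}|\nabla f|^2$. Insert this and
\eqref{eq:bochner} in
\[
 \frac1{2s}\Delta f^{2s}
 =f^{2s-2}\Big(\frac12\Delta\rho+2(s-1)|\nabla f|^2\Big),
\]
and multiply by $c$. Since $c\frac{q-1}q=\delta$ and
$c(\frac q{q-1}+2s-2)=s^2\beta_s$, we get
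\[
 \beta_s|\nabla f^s|^2+cf^{2s-2}|\ho|^2
 \leq\delta(\rho-qr^{-2})\rho f^{2s-2}+\frac c{2s}\Delta f^{2s}.
\]
Integration bounds $f^s$ in $H^1$ uniformly in $\eps\leq1$. Let $\eps\to0$ and
use lower semicontinuity on the left.
\end{proof}

\subsection{A gradient bound independent of the target}

The next lemma is a Liouville argument for the tensors $h$. It requires no
convergence of the maps or of the targets.

\begin{lem}\label{lem:gradient}
There is an absolute constant $M$ such that, if \eqref{eq:hyp} holds and
$n\geq M$, then every cone-stable map $\phi:\Sp^q\to\cN$ has $\rho\leq M$.
\end{lem}

\begin{proof}
Otherwise, for some fixed $q$, there are cone-stable maps $\phi_j$ into targets
satisfying \eqref{eq:hyp}, with $n_j\to\infty$ and
$r_j^2:=\max\rho_j\to\infty$.

\smallskip\noindent\emph{Step 1: the limit tensor.}
Rescale the source to radius $r_j$, and use normal coordinates at a maximum
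point. Now $\rho_j\leq1=\rho_j(0)$, and the source metrics converge locally
smoothly to the Euclidean metric. By \eqref{eq:bochner},
$\Delta\rho_j\geq2|\nabla\ud\phi_j|^2-2\rho_j$. Testing with a cutoff bounds
$\nabla\ud\phi_j$ in $L^2_{\mathrm{loc}}$, and hence $h_j$ in
$H^1_{\mathrm{loc}}$. The mean value inequality gives
$\int_{B_1}\rho_j\geq1/C$. Along a subsequence, $h_j$ converges boundedly and
almost everywhere to a tensor $h\geq0$ on $\R^q$. Its trace $\rho$ is not
identically zero, and $\dv h=\frac12\ud\rho$ weakly.

The curvature of the pullback bundle is at most $C\rho_j\leq C$. By
\eqref{eq:radial}, this bundle has a frame on $B_{2R}$ with
$|\nabla\PP|\leq CR$. Also $\tr\cR\geq(n_j-1)\delta\rho_j$, and the rescaled
shift is $q\delta r_j^{-2}$. Dividing \eqref{eq:trace} by $n_j$ gives, for
fixed $R$ and uniformly in $\chi\in H^1_0(B_{2R})$,
\begin{equation}\label{eq:local}
 \delta\int\rho_j\chi^2\leq\int|\nabla\chi|^2+o(1)\int\chi^2 .
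\end{equation}
In the limit, $\delta\int\rho\chi^2\leq\int|\nabla\chi|^2$ on $\R^q$. If $q=2$,
logarithmic cutoffs give $\rho=0$, a contradiction. From now on $q\geq3$, and
ordinary cutoffs give
\begin{equation}\label{eq:growth}
 \int_{B_R}\rho\leq CR^{q-2}.
\end{equation}

\smallskip\noindent\emph{Step 2: the trace-free part decays.}
Let $\eta$ be a standard cutoff between $B_R$ and $B_{2R}$, and let
$\psi=\rho_j^{s/2}$. Use $\chi=\psi\eta$ in \eqref{eq:local}, noting that
$\int|\nabla\chi|^2=\int(\eta^2|\nabla\psi|^2-\psi^2\eta\Delta\eta)$. Test
\eqref{eq:power} with $\eta^2$. Eliminating $\int\eta^2|\nabla\psi|^2$ and
letting $j\to\infty$, we obtain
\begin{equation}\label{eq:caccioppoli}
 \int_{B_R}\Big((\beta_s-1)\delta\rho^{s+1}+c\rho^{s-1}|\ho|^2\Big)
 \leq\frac C{R^2}\int_{B_{2R}}\rho^s .
\end{equation}

We claim that $\int_{B_R}\rho^{(q-2)/2}\leq CR^2$. For $q=4$ this is
\eqref{eq:growth}, and for $q=3$ it follows from \eqref{eq:growth} by
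Cauchy--Schwarz. For $q=5$, take $s=1$ in \eqref{eq:caccioppoli}. Since
$\beta_1=\frac54$, we get $\int_{B_R}\rho^2\leq CR$, and Cauchy--Schwarz again
proves the claim.

The choice $s=\frac{q-2}2$ now shows that
$\int_{\R^q}\rho^{(q-4)/2}|\ho|^2<\infty$. Consequently,
\begin{equation}\label{eq:decay}
 \int_{B_{2R}\setminus B_R}|\ho|=o(R^{q-2})\qquad\text{as }R\to\infty .
\end{equation}
For $q=3$, this follows from Cauchy--Schwarz and the claim. For $q=4,5$, the
bound $|\ho|\leq\rho$ gives $\ho\in L^{q/2}(\R^q)$, and H\"older's inequality
applies.

\smallskip\noindent\emph{Step 3: monotonicity.}
Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Put
\[
 \mu(R):=\int\rho\,\zeta(|x|/R),\qquad
 \omega(x):=-\frac{|x|}R\,\zeta'(|x|/R)\geq0,
\]
so that $R\mu'=\int\omega\rho$. Testing $\dv h=\frac12\ud\rho$ with
$\zeta(|x|/R)x$ gives
\[
 R\mu'-(q-2)\mu=2\int\omega\,h(\partial_r,\partial_r).
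\]
The right-hand side is nonnegative, so $R^{2-q}\mu$ is nondecreasing. It is
positive for $R\geq1$. By \eqref{eq:decay}, the right-hand side also equals
$\frac2qR\mu'+o(R^{q-2})$. As $q\geq3$, this means that
$(R^{-q}\mu)'=o(R^{-3})$. Since $R^{-q}\mu\to0$ by \eqref{eq:growth},
integration from infinity gives $R^{2-q}\mu\to0$. This is a contradiction.
\end{proof}

\subsection{Almost normal test fields}

Let $\phi$ be cone-stable on the unit sphere, and let $n\geq M$. Define the
deficit
\[
 \cD:=\int_{\Sp^q}\big(|\nabla\ud\phi|^2+|h-g_{\mathrm r}|^2+\gamma\big).
\]
The following scalar inequality has the exact constants, with an error
proportional to $\cD$.

\begin{lem}\label{lem:scalar}
Put $\eps:=m^{-1/2}$. For every $\chi\in H^1\cap L^\infty(\Sp^q)$,
\begin{equation}\label{eq:scalar}
 \int(\kappa_m\rho-q\delta)\chi^2
 \leq(1+\eps)\int|\nabla\chi|^2+C\eps\|\chi\|_\infty^2\,\cD .
\end{equation}
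\end{lem}

\begin{proof}
We use the connection from Ruh's sphere theorem \cite{Ruh71}, pulled back to
the link. We then discard $q+1$ directions by a condition on mean values. A
related selection is made for round targets in \cite{Li26}.

\smallskip\noindent\emph{The extended bundle.}
On $\widetilde E:=\phi^*T\cN\oplus\R$, consider the metric connection
\[
 \widetilde\nabla_X(W,t):=\big(\nabla_XW+t\,\ud\phi(X),\
 Xt-\langle W,\ud\phi(X)\rangle\big).
\]
Since $\nabla\ud\phi$ is symmetric, its curvature is
\[
 \widetilde F(e_i,e_j)(W,t)=\big(R(\phi_i,\phi_j)W
 -\langle W,\phi_j\rangle\phi_i+\langle W,\phi_i\rangle\phi_j,\ 0\big).
\]
Thus $|\widetilde F(e_i,e_j)|^2=2|(\I-\Rm)(\phi_i\wedge\phi_j)|^2$. As
$0\leq\I-\Rm\leq2$, we have $|\widetilde F|^2\leq2\gamma$.
Lemma~\ref{lem:sphere-frame} supplies $\VV:\R^{n+1}\to\widetilde E$ with
\[
 \VV^\T\VV\leq\I,\qquad
 \int\big(|\widetilde\nabla\VV|^2+n+1-|\VV|^2\big)\leq C\cD .
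\]

\smallskip\noindent\emph{Removing the tangential directions.}
For $a\in\R^{q+1}$, let $a^\top$ be its component tangent to $\Sp^q$ at $x$, and
put $\UU a:=(\ud\phi(a^\top),a\cdot x)\in\widetilde E_x$. From
$\nabla_Xa^\top=-(a\cdot x)X$, we get
\[
 \widetilde\nabla_X(\UU a)
 =\big(\nabla\ud\phi(X,a^\top),\ (g_{\mathrm r}-h)(X,a^\top)\big).
\]
Hence $\int|\widetilde\nabla\UU|^2\leq\cD$. Moreover, $|\UU|^2=\rho+1\leq M+1$,
and
\[
 |\UU^\T(W,t)|^2=\sum_i\langle W,\phi_i\rangle^2+t^2 .
\]
The $(q+1)\times(n+1)$ matrix $\mathbf G:=\UU^\T\VV$ therefore satisfies
$\int|\mathbf G-\bar{\mathbf G}|^2\leq C\int|\ud\mathbf G|^2\leq C\cD$. Choose
orthonormal vectors $z_1,\ldots,z_m$ in the kernel of $\bar{\mathbf G}$, and
write $\VV z_\alpha=(W_\alpha,t_\alpha)$. Then
\begin{equation}\label{eq:normal}
 \sum_\alpha\int\Big(t_\alpha^2
 +\sum_i\langle W_\alpha,\phi_i\rangle^2\Big)\leq C\cD .
\end{equation}
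The endomorphism $\fS:=\sum_\alpha W_\alpha\otimes W_\alpha$ satisfies
$0\leq\fS\leq\I$. Pointwise,
\[
 0\leq m-\tr\fS\leq n+1-|\VV|^2+\sum_\alpha t_\alpha^2,\qquad
 \sum_\alpha|\nabla W_\alpha|^2
 \leq2|\widetilde\nabla\VV|^2+2\rho\sum_\alpha t_\alpha^2 .
\]
It follows that
\begin{equation}\label{eq:parallel}
 \int\Big(m-\tr\fS+\sum_\alpha|\nabla W_\alpha|^2\Big)\leq C\cD .
\end{equation}

\smallskip\noindent\emph{The curvature term.}
For a unit vector $v$, let $J:=R(\cdot,v)v$, and let $\fS_v$ be the compression
of $\fS$ to $v^\perp$. Since $\tr\fS_v\leq m\leq n-1$, there is $\fS'$ on
$v^\perp$ with $\fS_v\leq\fS'\leq\I$ and $\tr\fS'=m$. It is a convex
combination of orthogonal projections of rank $m$, so
$\tr(J\fS')\geq m\kappa_m$. As $J\leq\I$,
\[
 \tr(J\fS)\geq m\kappa_m-\tr(\fS'-\fS_v)
 =m\kappa_m-(m-\tr\fS)-\langle\fS v,v\rangle .
\]
Apply this in the direction of each nonzero $\phi_i$ to obtain
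\[
 \sum_\alpha\langle\cR W_\alpha,W_\alpha\rangle
 \geq m\kappa_m\rho-\rho\,(m-\tr\fS)
 -\sum_{\alpha,i}\langle W_\alpha,\phi_i\rangle^2 .
\]
Also $\sum_\alpha|W_\alpha|^2\leq m$, and
\[
 \sum_\alpha|\nabla(\chi W_\alpha)|^2\leq(1+\eps)m|\nabla\chi|^2
 +(1+\eps^{-1})\chi^2\sum_\alpha|\nabla W_\alpha|^2 .
\]
Sum \eqref{eq:stable} over $V=\chi W_\alpha$, use \eqref{eq:normal} and
\eqref{eq:parallel}, and divide by $m$. This gives \eqref{eq:scalar}.
\end{proof}

\subsection{Vanishing of the deficit}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
We assume that $n\geq M$ and show that $\cD\leq C\eps\cD$. Taking $\chi=1$ in
\eqref{eq:scalar} gives
\begin{equation}\label{eq:mean}
 \bar\rho-q\leq C\eps\cD .
\end{equation}
Integrate \eqref{eq:bochner} and use
$|h-g_{\mathrm r}|^2=|\ho|^2+\frac1q(\rho-q)^2$. This yields
\begin{equation}\label{eq:deficit}
 \cD=\int(\rho-q)^2+(q-1)\int(\rho-q)\leq\int(\rho-q)^2+C\eps\cD .
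\end{equation}

\smallskip\noindent\emph{The oscillation of $\rho$.}
The value $s=c$ is the midpoint of the interval in Lemma~\ref{lem:power}, and
$\beta_c=1+(q-3)^2/(q-1)^2$. For $\psi=\rho^{c/2}$, integration of
\eqref{eq:power} gives
\[
 \beta_c\int|\nabla\psi|^2+c\int\rho^{c-1}|\ho|^2
 \leq Y:=\delta\int(\rho-q)\psi^2 .
\]
Since $c\leq1$, we have $(\rho-q)\rho^c\leq(\rho-q)^2+q^c(\rho-q)$. With
\eqref{eq:mean}, this shows that $\int|\nabla\psi|^2\leq Y\leq C\cD$. Then
\eqref{eq:scalar} with $\chi=\psi$ gives $Y\leq\int|\nabla\psi|^2+C\eps\cD$.
Using $\rho\leq M$, we conclude that
\[
 (q-3)^2\int|\nabla\psi|^2+\int|\ho|^2\leq C\eps\cD .
\]
We deduce that
\begin{equation}\label{eq:oscillation}
 \int(\rho-\bar\rho)^2\leq C\eps\cD .
\end{equation}
For $q\neq3$, use $|\nabla\rho|\leq C|\nabla\psi|$ and the Poincar\'e
inequality. For $q=3$, we argue as in the almost-Schur lemma \cite{DT12}. Solve
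$\Delta w=\rho-\bar\rho$. Since $\dv\ho=\frac16\ud\rho$, and
$\|\nabla^2w\|_2\leq\|\Delta w\|_2$ on the sphere,
\[
 \int(\rho-\bar\rho)^2=6\int\langle\ho,\nabla^2w\rangle
 \leq6\|\ho\|_2\,\|\rho-\bar\rho\|_2 .
\]
This proves \eqref{eq:oscillation} in the remaining case.

\smallskip\noindent\emph{The mean of $\rho$.}
By \eqref{eq:bochner}, $\int\rho(\rho-q)\geq0$. Since $\phi$ is nonconstant,
$\max\rho\geq q$. Also $\Delta\rho\geq-2M\rho$, so the mean value inequality
gives $\bar\rho\geq1/C$. The inequality $\int\rho(\rho-q)\geq0$ can be
rewritten as
\[
 |\Sp^q|\,\bar\rho\,(q-\bar\rho)\leq\int(\rho-\bar\rho)^2 .
\]
Together with \eqref{eq:mean} and \eqref{eq:oscillation}, it gives
$|\bar\rho-q|\leq C\eps\cD$. As $\bar\rho\leq M$, we also have
$(\bar\rho-q)^2\leq C\eps\cD$.

Now \eqref{eq:deficit} and \eqref{eq:oscillation} give $\cD\leq C\eps\cD$.
Choose $n_0\geq M$ so large that $C\eps<1$ for $n\geq n_0$. Then $\cD=0$, so
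$h=g_{\mathrm r}$ and $\nabla\ud\phi=0$. Finally, \eqref{eq:scalar} with
$\chi=1$ gives $\kappa_m\leq\delta$.
\end{proof}

\section{Regularity and sharpness}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), let $2\leq q\leq d-1$. Then
$\kappa_{n-q}\geq\kappa_{n-d+1}>\delta_d\geq\delta_{q+1}$. By
Proposition~\ref{prop:rigidity}, every cone-stable map $\Sp^q\to\cN$ is
constant. Proposition~\ref{prop:reduction} shows that $\cN$ is $d$-regular.

For (2), we lower the mixed curvatures of the round sphere near a great
$\Sp^{d-1}$. For small $\eta>0$, choose a smooth $\zeta:[0,\infty)\to[0,1]$ that
equals $1$ near $0$, vanishes on $[\eta,\infty)$, and satisfies
$|t\zeta'|+|t^2\zeta''|\leq\eta$. A slowly varying function of $\log t$ will
do. For $0\leq t\leq\pi/2$, set
\[
 g:=\ud t^2+a(t)^2g_{\Sp^{d-1}}+\sin^2t\;g_{\Sp^{n-d}},\qquad
 a(t):=\cos t+\frac{1-\delta_d}2\,t^2\zeta(t).
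\]
This is a smooth metric on $\Sp^n$, since $a$ is even near $0$ and $g$ is round
for $t\geq\eta$. Its curvature operator is diagonal in the warped product
basis. The eigenvalues are among $1$ and
\begin{gather*}
 \frac{1-a'^2}{a^2}=1+O(\eta),\qquad
 -\frac{a''}a=1-(1-\delta_d)\zeta+O(\eta),\\
 -\frac{a'\cot t}a=1-(1-\delta_d)\zeta+O(\eta).
\end{gather*}
Hence $\delta_d-C\eta\leq\Rm\leq1+C\eta$.

The set $\Sigma:=\{t=0\}$ is a totally geodesic unit sphere of dimension $d-1$.
Its normal bundle has a parallel frame, and its mixed curvatures equal
$\delta_d$. The map $u(x)=x/|x|$ minimizes energy among maps into $\Sigma$
\cite{BCL86,Lin87}. It is therefore a stationary harmonic map from $\R^d$ into
$(\Sp^n,g)$. Its index form is the sum of a tangential part and a normal part.
The tangential part is nonnegative by minimality. In the parallel frame, the
normal part is
\[
 \int_{\R^d}\Big(|\nabla v|^2-\frac{(d-1)\delta_d}{|x|^2}|v|^2\Big)
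 =\int_{\R^d}\Big(|\nabla v|^2-\frac{(d-2)^2}{4|x|^2}|v|^2\Big),
\]
which is nonnegative by Hardy's inequality. Thus $u$ is stable. Multiplying $g$
by $1+C\eta$ preserves these properties, and gives $\delta<\Rm\leq1$ when
$\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Combine Proposition~\ref{prop:two} with Proposition~\ref{prop:reduction} for
$d=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:existence}]
The target has no nonconstant stable harmonic two-sphere, so $\pi_2(\cN)=0$ by
\cite{SaU81}. Its Ricci curvature is positive, so its universal cover is closed
and hence not contractible. Thus $\pi_\ell(\cN)\neq0$ for some $\ell\geq3$.
Under these conditions, \cite[Theorem~1.1]{KS24} gives a nonconstant stationary
harmonic map $\M\to\cN$ of finite Morse index. As shown there, it is stable
near each point. It is smooth because $\cN$ is $d$-regular.
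\end{proof}

\end{document}
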